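# Measure equivalence of tubular groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two tubular groups, that is, fundamental groups of finite graphs of groups with vertex groups $\mathbf Z^2$ and edge groups $\mathbf Z$, are measure equivalent. Apart from generalized Baumslag–Solitar groups, this happens exactly when an explicit system of linear equations has a solution. The unknown is a measure on the linear maps between vertex planes. In two opposite regimes we reduce the system to a finite test. For example, the tubular groups with three edge directions at each vertex and no unimodular cylinder are all measure equivalent, while two Brady–Bridson groups are measure equivalent if and only if their Dehn functions have the same exponent.

## 1. Introduction

A **tubular group** is the fundamental group of a finite connected graph of groups with vertex groups $\mathbf Z^2$ and edge groups $\mathbf Z$. Examples include Gersten's free-by-cyclic group that is not CAT(0) [Ge], Wise's non-Hopfian CAT(0) group [Wi], and the groups with which Brady and Bridson showed that isoperimetric exponents are dense in $[2,\infty)$ [BB]. Cashen [Ca] determined when two tubular groups are quasi-isometric. To our knowledge, the same problem for measure equivalence has remained open. We solve it by adapting the method with which Gaboriau, Poulin, Tserunyan, Tucker-Drob and Wróbel classified Baumslag–Solitar groups [GPTTW].

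For a vertex $p$ with group $P_p$, the incident edge groups span finitely many **lines** in $V_p=P_p\otimes\mathbf R$. We call $p$ a **flat** if there are at least two. A **flag** is a pair $a=(p,\ell)$ with $\ell$ a line at $p$. It is **essential** if $p$ is a flat. Each edge joins two flags, and the components of the resulting graph on flags are the **cylinders**.

For each flag fix a primitive vector $u_a\in P_p\cap\ell$. An edge $e$ from $a$ to $a_1$ identifies $n_eu_a$ with $n_{\bar e}u_{a_1}$, for nonzero integers $n_e,n_{\bar e}$. Choose nonzero reals $\lambda_a$, the signed lengths of the $u_a$, so that
$$d_e=\frac{n_{\bar e}\lambda_{a_1}}{n_e\lambda_a}$$
equals $1$ on a spanning tree of each cylinder. Let $\Delta_v\le\mathbf Q^\times$ be generated by the $d_e$ with $e$ in the cylinder $v$. We call $v$ **unimodular** if $\Delta_v\subseteq\{\pm1\}$. In that case put $\chi_v=\sum_e|n_e\lambda_{\mathtt o(e)}|$, where $\mathtt o(e)$ is the origin of $e$ and each unoriented edge of $v$ is counted once.

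Here are two consequences of the classification.

**Theorem 1.1.** *The tubular groups with exactly three lines at each vertex and no unimodular cylinder lie in a single measure equivalence class.*

**Theorem 1.2.** *Let $x_1,x_2,x_3\in\mathbf Z^2$ be pairwise independent, with nontrivial relation $\sum c_ix_i=0$. Among the groups*
$$\langle \mathbf Z^2,t_2,t_3\mid t_2x_1t_2^{-1}=x_2,\ t_3x_1t_3^{-1}=x_3\rangle,$$
*the projective triple $(|c_1|:|c_2|:|c_3|)$, up to permutation, is a complete invariant of measure equivalence.*

The Brady–Bridson groups are given by $x_1=(n,0)$, $x_2=(m,1)$, $x_3=(m,-1)$ with $m>n\geq1$. Their triple is $(2m/n:1:1)$ and their isoperimetric exponent is $2\log_2(2m/n)$ [BB]. So the exponent is a complete invariant in this family.

### 1.1. Measure equivalence classification

A tubular group without flats is a generalized Baumslag–Solitar (GBS) group, and these are classified in [GPTTW]. Let $G$ and $H$ have flats. We write $p,a,v$ for flats, flags and cylinders of $G$, and $q,b,w$ for those of $H$.

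Let $\mathcal L$ be the disjoint union, over pairs of flats, of the sets of linear isomorphisms $L:V_p\to V_q$ that carry the set of lines at $p$ onto the set of lines at $q$. Determinants are computed in lattice bases. If $La=b$, define the **stretch** $s_a(L)\in\mathbf R^\times$ by
$$L(u_a/\lambda_a)=s_a(L)\,u_b/\lambda_b .$$
Given a measure $\alpha$ on $\mathcal L$, put $\beta=|\det|\,\alpha$. For essential flags $a,b$, define two measures on $\mathbf R^\times$:

- $\alpha_{a,w}$ is the law of $s_a(L)$ under the restriction of $\alpha$ to $\{La\in w\}$;
- $\beta_{v,b}$ is the law of $s_{L^{-1}b}(L)$ under the restriction of $\beta$ to $\{L^{-1}b\in v\}$.

**Definition 1.3.** A **matching measure** is a nonzero Borel measure $\alpha$ on $\mathcal L$, invariant under $L\mapsto-L$, with $\alpha$ and $\beta$ finite, that satisfies the following for all $v,w$. Here $a\in v$ and $b\in w$ range over essential flags.

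- **(M0)** If exactly one of $v,w$ is unimodular, then $\alpha_{a,w}=0$.
- **(M1)** For each $\Delta_w$-invariant Borel set $E\subseteq\mathbf R^\times$, the number $\alpha_{a,w}(dE)$ is independent of $a\in v$ and $d\in\Delta_v$.
- **(M2)** For each $\Delta_v$-invariant Borel set $E\subseteq\mathbf R^\times$, the number $\beta_{v,b}(dE)$ is independent of $b\in w$ and $d\in\Delta_w$.
- **(M3)** If $v,w$ are unimodular, then $\chi_w\,d\beta_{v,b}(s)=\chi_v\,|s|\,d\alpha_{a,w}(s)$.

It suffices to check these conditions on sets with $E=-E$, since a symmetric measure satisfies $2\mu(E)=\mu(E\cup-E)+\mu(E\cap-E)$. The definition is symmetric in $G$ and $H$: replace $L$ by $L^{-1}$ and exchange $\alpha$ with $\beta$.

**Theorem 1.4 (Classification of tubular groups).** *Among tubular groups, having a flat is invariant under measure equivalence. Two tubular groups with flats are measure equivalent if and only if they admit a matching measure.*

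In two regimes this becomes a finite test. Let $\mathcal T$ be the finite set of bijections between sets of lines that are induced by elements of $\mathcal L$.

**Theorem 1.5.** *Suppose that $G,H$ have flats and that $G$ has no unimodular cylinder. Then they are measure equivalent if and only if $H$ has no unimodular cylinder and there are $\alpha_0,\beta_0:\mathcal T\to[0,\infty)$, with the same nonempty support, such that for all $v,w$ the sums*
$$\sum_{\tau:\ \tau a\in w}\alpha_0(\tau),\qquad \sum_{\tau:\ \tau^{-1}b\in v}\beta_0(\tau)$$
*are independent of the essential flags $a\in v$ and $b\in w$, respectively.*

**Theorem 1.6.** *Suppose that $G,H$ have flats, that each flat has at least three lines, and that all cylinders are unimodular. Then $G,H$ are measure equivalent if and only if the finite colour refinement of §6.2 gives the same colour to some cylinder of $G$ and some cylinder of $H$.*

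We do not claim an algorithm outside these two regimes. The groups $\Delta_v$, which play no role in the equations of Theorem 1.5, can matter there.

**Example 1.7.** Consider
$$\langle x,y,t_1,t_2,t_3\mid [x,y],\ t_1x^{m_1}t_1^{-1}=x^{n_1},\ t_2y^{m_2}t_2^{-1}=y^{n_2},\ t_3(xy)^{m_3}t_3^{-1}=(xy)^{n_3}\rangle .$$
By Theorem 1.1, the groups with $|m_i|\ne|n_i|$ for all $i$ are measure equivalent. Among those with $|m_1|\neq|n_1|$ and $m_2=n_2=m_3=n_3=1$, the ratio $|m_1/n_1|$, up to inversion, is a complete invariant (§6.3).

### 1.2. Related results

Cylinders and their height functions are central to Cashen's work [Ca]. Tao [Ta] recently treated commensurability and quasi-isometry for tubular groups with one vertex and one loop. Casals-Ruiz, Kazachkov and Zakharov [CKZ] derived linear equations from commensurations of right-angled Artin groups on trees, and (M3) is a measured relative of those equations. Horbez and Huang [HH] raised the measure equivalence problem for that subclass.

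Kida [Ki] separated unimodular from nonunimodular nonamenable Baumslag–Solitar groups by studying indices between their elliptic subgroups. The authors of [GPTTW] showed that there is no further invariant. They pass to a treeable type III quotient, where edges can be slid without any constraint from cost (see also [Po]). They then restore the cyclic direction as a real line dilated by the Radon–Nikodym cocycle. We take this idea from them. The new difficulty is that the coupling of a cylinder must extend couplings prescribed on its flats, because each flat lies in several cylinders.

### 1.3. Outline of the proof

1. A coupling induces isomorphisms of the trees of cylinders and a stretch factor along each cylinder (§3). This step follows Adams [Ad], Monod–Shalom [MS], Kida [Ki] and Horbez–Huang [HH].
2. A product formula shows that the stretch factors at a flat come from one linear map. The law of that map is a matching measure.
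3. Conversely, a matching measure gives two measured graphs for each pair of cylinders, one modelled on each. We keep half of each graph. Either half can then be slid along the other to replace the edges discarded from it (§4).
4. We lift this structure to couplings of cylinders and glue them along the tree (§5).

## 2. Preliminaries

### 2.1. Cylinders

Let $T$ be the Bass–Serre tree of $G$. A class of edges with commensurable stabilizers is a subtree, since an element fixing two edges fixes the segment between them. These subtrees are the cylinders of $T$, and their orbits are the cylinders defined above. We use the same letters for objects of $T$ and their orbits. The cylinders of $T$ through $p$ correspond to the lines at $p$.

The stabilizer $C_v$ of a cylinder is the fundamental group of the corresponding graph of groups on flags. It contains an amalgam $\mathbf Z^2*_{\mathbf Z}\mathbf Z^2$, so it is nonamenable.

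Complete each $u_a$ to a basis $(u_a,h_a)$ of its vertex group. Regarding the $h_a$ as stable letters makes $C_v$ a GBS group, with a locally finite Bass–Serre tree $S_v$. For $p\in v$, the group $P_p$ preserves an axis in $S_v$. Its elements on the line of $v$ fix this axis pointwise, and its other elements translate it.

Call an element of $C_v$ **elliptic** if it is nontrivial and fixes a vertex of $S_v$. Elliptic elements generate commensurable cyclic groups, so they define vectors in one real line $\ell_v$. A vertex of $v$ of flag type $a$ determines a **standard norm** on $\ell_v$ by $|u_a|=|\lambda_a|$. The standard norms form one orbit under multiplication by $|\Delta_v|$, and each arises from vertices of every type $a\in v$.

If $v$ is unimodular, there is only one standard norm, and the kernel of $C_v\curvearrowright S_v$ is an infinite cyclic group $\langle z\rangle$. The quotient $C_v/\langle z\rangle$ is virtually free. It is a graph of two-ended groups with edge groups of orders $|z|/|n_e\lambda_{\mathtt o(e)}|$, so its Euler characteristic is $-\chi_v/|z|$.

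Suppose that $G$ has a flat. Then every cylinder contains one. The incidence graph of flats and cylinders is the **tree of cylinders** $T_c$ [GL]. Its edge stabilizers are abelian, so $v$ is its only vertex with finite $C_v$-orbit. Two flats fixed by a common nontrivial element lie in one cylinder. Hence segments of length at least $5$ in $T_c$ have trivial pointwise stabilizer.

### 2.2. Measure equivalence

A **coupling** of $G$ and $H$ is a nonzero standard $\sigma$-finite measure space $(\Omega,m)$ with commuting measure-preserving actions of $G$ and $H$, each with a fundamental domain of finite measure. The groups are measure equivalent if a coupling exists. We write $m(U/A)$ and $\int_{U/A}F$ for the measure of, and the integral over, a fundamental domain of $A$ on $U$. Null sets are discarded without mention.

We use three facts.

- **(F1)** A subset of $\Omega$ that is invariant under an infinite subgroup of $G$, and has disjoint $H$-translates, is null. Indeed, its measure is finite, and it is an infinite disjoint union of sets of equal measure.
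- **(F2)** A coupling of finitely generated nonabelian free groups $F,F'$ satisfies $\chi(F)\,m(\Omega/F')=\chi(F')\,m(\Omega/F)$ [Ga].
- **(F3)** A nonamenable unimodular GBS group is not measure equivalent to a nonunimodular one. This is Kida's theorem [Ki] combined with the classification of GBS groups in [GPTTW].

### 2.3. Equidecompositions and joinings

A countable-to-one Borel map $Y\to(Z,\nu)$ lifts $\nu$ to $Y$, using counting measure on the fibres.

**Lemma 2.1.** *Let $\mathcal R$ be a nonsingular countable Borel equivalence relation on a standard finite measure space $(Z,\nu)$. Let $o_i:Y_i\to Z$, $i=1,2$, be countable-to-one Borel maps. Assume one of the following.*

*(a) $\nu$ is invariant, and $Y_1,Y_2$ have the same finite mass above each invariant set.*

*(b) There is no nonzero $\sigma$-finite invariant measure absolutely continuous with respect to $\nu$, and both images meet almost every class.*

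*Then there is an almost everywhere defined Borel bijection $\Theta:Y_1\to Y_2$ with $o_2(\Theta y)\mathrel{\mathcal R}o_1(y)$.*

*Proof.* Embed each $Y_i$ in $Z\times\mathbf N$ over $Z$, and pull $\mathcal R$ back to this space. In case (a), greedy matching leaves remainders with disjoint saturations and equal mass above each invariant set. Both are therefore null. In case (b), each $Y_i$ is compressible modulo null sets by Hopf's theorem [Ho]. A compressible set is equidecomposable with its saturation [DJK, §2], which here is $Z\times\mathbf N$. ∎

The existence assertion in the next lemma is a case of a theorem of Thorisson [Th].

**Lemma 2.2.** *Let $D\le\mathbf R^\times$ be countable, and let $\mu_1,\mu_2$ be finite measures on $\mathbf R^\times$ that agree on $D$-invariant Borel sets. There is a measure $\kappa$ on $\{(x,y):y\in Dx\}$, with marginals $\mu_1,\mu_2$, with the following property. If $1_{E_1}(x)=1_{E_2}(y)$ holds $\kappa$-a.e., then each $E_i$ agrees $\mu_i$-a.e. with a $D$-invariant set.*

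*Proof.* Enumerate $D$ as $d_1,d_2,\dots$ and start with
$$\kappa_0=\sum_n2^{-n}(\mathrm{id},d_n)_*(\mu_1\wedge d_n^{-1}\mu_2).$$
At step $n$, add $(\mathrm{id},d_n)_*(\mu_1'\wedge d_n^{-1}\mu_2')$, where $\mu'_i$ is the part of $\mu_i$ not yet used. The final remainders satisfy $\mu_1'\perp d^{-1}\mu_2'$ for every $d$, so an invariant set separates them. They also agree on invariant sets, so they vanish.

Let $S_i$ be the set where $\mu_i$ has positive density with respect to a $D$-quasi-invariant measure dominating both. Since $\kappa\ge\kappa_0$, on almost every orbit we have $1_{E_1}(x)=1_{E_2}(y)$ for all $x\in S_1$ and $y\in S_2$. Moreover, $\mu_1$-almost every orbit meets $S_2$. Thus $E_1$ agrees $\mu_1$-a.e. with $D(E_2\cap S_2)$, and symmetrically for $E_2$. ∎

## 3. From couplings to matching measures

### 3.1. Invariance of the tree of cylinders

**Lemma 3.1.** *Let countable groups $C,K$ have commuting measure-preserving actions on a nonzero standard measure space $\Sigma$. Suppose both have fundamental domains, that of $K$ being of finite measure. Suppose that $C$ is nonamenable, and that $K$ acts without inversions on a countable tree $S$ with amenable edge stabilizers.*

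*(a) There is no $C$-invariant $K$-equivariant map from $\Sigma$ to the edges of $S$, or to the sets of one or two ends of $S$.*

*(b) If $\langle u\rangle$ is a commensurated infinite cyclic subgroup of $C$, there is a $u$-invariant $K$-equivariant map $\Sigma\to V(S)$.*

*Proof.* (a) Suppose such a map exists. Choose a $K$-equivariant map $o:\Sigma\to V(S)$. Let $\eta_n(\omega)$ be the point mass at the given edge, or the average of the uniform measures on the first $n$ edges of the rays from $o(\omega)$ to the given ends. Then $\eta_n$ is $K$-equivariant, and $\|\eta_n(g\omega)-\eta_n(\omega)\|_1\to0$ for $g\in C$.

Translates of Følner sets of edge stabilizers give maps $b_j:E(S)\to\operatorname{Prob}(K)$ with $\|kb_j(e)-b_j(ke)\|_1\to0$ for all $k,e$. Let $\zeta_{n,j}:\Sigma\to\operatorname{Prob}(K)$ be the $K$-equivariant map equal to $\sum_e\eta_n(\omega)(e)\,b_j(e)$ on a fundamental domain $X$ of $K$. By dominated convergence,
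$$\lim_n\limsup_j\int_X\|\zeta_{n,j}(g\omega)-\zeta_{n,j}(\omega)\|_1=0 .$$
So the functions $\omega\mapsto\zeta_{n,j}(\omega)(1)$ are almost $C$-invariant nonnegative vectors in $L^1(\Sigma)$, of constant positive norm. Integrating them over the translates of a fundamental domain of $C$ shows that $C$ is amenable, a contradiction.

(b) The set $\bar S=V(S)\cup\partial S$ is compact and metrizable when identified with the orientations of $S$ having at most one outgoing edge at each vertex. The Markov–Kakutani theorem gives a $u$-invariant $K$-equivariant map $\xi_0:\Sigma\to\operatorname{Prob}(\bar S)$.

Each translate $\xi_0(g\,\cdot)$, $g\in C$, has a finite $\langle u\rangle$-orbit. Average over that orbit, and take a convex combination over all $g$ with positive coefficients. The result $\xi$ is $u$-invariant, and the measure class of $\xi(\omega)$ is $C$-invariant. By (a), the invariant set where $\xi(\omega)$ is carried by at most two ends is null.

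Add $\xi(\omega)|_{V(S)}$ to the image, under the median map, of the restriction of $\xi(\omega)^{\otimes3}$ to distinct triples of ends. This is a nonzero finite measure on $V(S)$. Take the centre of its set of heaviest atoms. Here and below, a centre lying at the midpoint of an edge is replaced by the origin of that edge, for a fixed invariant orientation. ∎

For the rest of this section, $(\Omega,m)$ is a coupling of tubular groups $G,H$, and $H$ has a flat. Let $T_c'$ be its tree of cylinders.

**Proposition 3.2.** *The group $G$ has a flat, and there is a measurable $(G\times H)$-equivariant family of isomorphisms $\Phi_\omega:T_c\to T'_c$ taking cylinders to cylinders.*

*Proof.* Since $G$ is nonamenable, it has a cylinder $v$. Lemma 3.1(b) gives an $H$-equivariant map $\psi:\Omega\to V(T_c')$ invariant under an elliptic element of $C_v$. Any two of the maps $\psi(g\,\cdot)$, $g\in C_v$, are invariant under a common infinite cyclic group. By (F1), applied to their joint level sets, they are at distance at most $4$.

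The centre $\phi_v(\omega)$ of $\{\psi(g\omega):g\in C_v\}$ is $C_v$-invariant and $H$-equivariant. By Lemma 3.1(a), there is only one such map, since two distinct vertices determine an edge. For the same reason its values are cylinders, since an edge at each flat can be chosen equivariantly.

If $G$ had no flat, then $G=C_v$, and $\phi_v$ would push the measure of $\Omega/G$ to a finite $H$-invariant measure on $V(T'_c)$. This is impossible, because the stabilizers of two distinct cylinders have no common vertex with finite orbit.

Put $\Phi_\omega(v)=\phi_v(\omega)$. This family is equivariant by uniqueness. Define $\Psi_\omega$ in the opposite direction, and let $\Omega_{v,w}=\{\Phi_\omega v=w\}$. The map $\omega\mapsto\Psi_\omega(w)$ pushes the finite measure of $\Omega_{v,w}/C_w$ to a $C_v$-invariant measure on $V(T_c)$, which must be carried by $v$. Together with the symmetric statement, this gives $\Psi_\omega=\Phi_\omega^{-1}$. In particular, each nonnull $\Omega_{v,w}$ is a coupling of $C_v$ and $C_w$.

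Suppose that distinct cylinders $v_1,v_2$ share a flat but $w_1,w_2$ do not. Then $C_{w_1}\cap C_{w_2}$ fixes the first two flats on the segment from $w_1$ to $w_2$. In the first of them it lies on a line other than that of $w_1$, so it acts freely on $S_{w_1}$.

Lemma 3.1(b) gives a $C_{w_1}$-equivariant map $\Omega_{v_1,w_1}\to V(S_{w_1})$ invariant under an elliptic element of $C_{v_1}$ lying in the shared flat. Its level sets in $\Omega_{v_1,w_1}\cap\Omega_{v_2,w_2}$ have disjoint $H$-translates, so they are null by (F1).

Thus $\Phi_\omega$ and its inverse preserve the relation of sharing a flat. Flats correspond to the maximal cliques of this relation, so $\Phi_\omega$ extends to an isomorphism of trees. ∎

### 3.2. Stretch factors and linear maps

**Lemma 3.3.** *For almost every $\omega\in\Omega_{v,w}$ there is a linear isomorphism $D_{\omega,v}:\ell_v\to\ell_w$, defined up to sign and depending equivariantly on $(\omega,v)$, with the following property. For elliptic $u\in C_v$, $u'\in C_w$ and every $F\geq0$ invariant under $u$ and $u'$,*
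$$\int_{\Omega_{v,w}/\langle u\rangle}F=\int_{\Omega_{v,w}/\langle u'\rangle}F\,\frac{|D_{\omega,v}u|}{|u'|}. \tag{3.1}$$

*Proof.* Take a $u$-invariant $C_w$-equivariant map $\Omega_{v,w}\to V(S_w)$. The orbits of $u'$ in $V(S_w)$ are finite, and the preimage of each has finite $\langle u'\rangle$-covolume. So $m(\cdot/\langle u'\rangle)$ is $\sigma$-finite on the sets invariant under $u$ and $u'$. Symmetrically, so is $m(\cdot/\langle u\rangle)$. These measures are equivalent. Put
$$f_{u,u'}=\frac{dm(\cdot/\langle u\rangle)}{dm(\cdot/\langle u'\rangle)}.$$
By uniqueness of derivatives, $f_{u^n,u'^{k}}$ is invariant under $u$ and $u'$. Testing on sets invariant under both gives $f_{u^n,u'^k}=|n/k|\,f_{u,u'}$. Hence $D_{\omega,v}u=\pm f_{u,u'}(\omega)u'$ defines a map independent of $u,u'$. The construction is canonical, so it is equivariant. ∎

For flats $p,q$, the set $\Omega_{p,q}=\{\Phi_\omega p=q\}$ is null or a coupling of $P_p$ and $P_q$. Let $J=dm(\cdot/P_p)/dm(\cdot/P_q)$, computed on its invariant sets.

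**Lemma 3.4.** *For almost every $\omega\in\Omega_{p,q}$ there is $L\in\mathcal L$ whose restriction to the line of each cylinder $v\ni p$ is $\pm D_{\omega,v}$. Every such $L$ has $|\det L|=J(\omega)$.*

*Proof.* Let $v_1,\dots,v_k$ be the cylinders through $p$. Let $U\subseteq\Omega_{p,q}$ be a $(P_p\times P_q)$-invariant set on which each $w_i=\Phi_\omega v_i$ is constant. Take primitive vectors $u_i\in P_p$ and $u_i'\in P_q$ on the corresponding lines. The functions $f_i=f_{u_i,u_i'}$ are $(P_p\times P_q)$-invariant.

Fix $i\neq j$. Compose a $u_i'$-invariant $C_{v_i}$-equivariant map $\Omega_{v_i,w_i}\to V(S_{v_i})$ with the projection to the axis of $P_p$. This shows that $u_j$ has a fundamental domain on $U$ that is invariant under $u_i$ and $u_i'$. Symmetrically, $u_i'$ has one that is invariant under $u_j$ and $u'_j$. Applying (3.1) on these two domains gives
$$m(U/\langle u_i,u_j\rangle)=\int_{U/\langle u_i',u_j\rangle}f_i=\int_{U/\langle u_i',u_j'\rangle}f_if_j .$$
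The index of $\langle u_i,u_j\rangle$ in $P_p$ is $|u_i\wedge u_j|$. Since $U$ is arbitrary, the vectors $x_i=f_iu_i'$ satisfy
$$|x_i\wedge x_j|=J\,|u_i\wedge u_j|\qquad\text{for all }i,j. \tag{3.2}$$

For $i\ge3$ write $u_i=y_iu_1+z_iu_2$, with $y_iz_i\ne0$. By (3.2), $x_i=\pm(y_ix_1+\varepsilon_iz_ix_2)$ for some sign $\varepsilon_i$. For distinct $i,j\ge3$, equation (3.2) reads
$$|y_iz_j-y_jz_i|=|y_iz_j-\varepsilon_i\varepsilon_jy_jz_i|,$$
which forces $\varepsilon_i=\varepsilon_j$. Call the common sign $\varepsilon$, choosing it freely if $k=2$. Then $Lu_1=x_1$, $Lu_2=\varepsilon x_2$ defines the required map. Its determinant is given by (3.2). ∎

### 3.3. The mass transport equations

**Proposition 3.5.** *The groups $G,H$ admit a matching measure.*

*Proof.* Choose $L$ uniformly among the two or four maps given by Lemma 3.4. Let $\alpha$ be its law on $\bigsqcup\Omega_{p,q}/P_q$, where $p,q$ run over orbit representatives. By that lemma, $\beta$ is its law on $\bigsqcup\Omega_{p,q}/P_p$. Both measures are finite, nonzero and symmetric. Condition (M0) is (F3), applied to $\Omega_{v,w}$.

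For (M1), let $E$ be symmetric and $\Delta_w$-invariant, and let $N$ be a standard norm on $\ell_v$. Let $U(N,E)$ be the set of $\omega$ such that $\Phi_\omega v$ lies in the orbit of $w$ and the dilation factor of $D_{\omega,v}$ lies in $E$. The factor is measured with $N$ and any standard norm on the target. This set is well defined and $H$-invariant.

Decompose it according to the image of a flat of type $a$ that determines $N$. We obtain
$$m(U(N,E)/H)=\alpha_{a,w}(E)$$
for every standard $N$ and every essential $a\in v$. Since $U(|d|N,E)=U(N,dE)$ for $d\in\Delta_v$, condition (M1) follows. Condition (M2) is symmetric.

Now let $v,w$ be unimodular, with kernels $\langle z\rangle,\langle z'\rangle$ on $S_v,S_w$. Choose free subgroups $F\le C_v/\langle z\rangle$ and $F'\le C_w/\langle z'\rangle$ of finite indices $i,i'$. They act freely on $S_v$ and $S_w$.

Let $E\subset\mathbf R^\times$ be symmetric and relatively compact. Let $U\subseteq\Omega_{v,w}$ be the invariant set where the dilation factor lies in $E$. Give the space of ergodic components of $\langle z\rangle\times\langle z'\rangle$ on $U$ the $\sigma$-finite measure $m(\cdot/\langle z\rangle)$. The group $F\times F'$ preserves it. The maps to $S_v$ and $S_w$ from Lemma 3.1(b) descend to this space, so $F$ and $F'$ have fundamental domains there. By (3.1), their respective measures are
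$$i\,\beta_{v,b}(E)\qquad\text{and}\qquad i'\,\frac{|z|}{|z'|}\int_E|s|\,d\alpha_{a,w}.$$
We have $\chi(F)=-i\chi_v/|z|$ and $\chi(F')=-i'\chi_w/|z'|$. Thus (F2) gives (M3). ∎

## 4. Edge sliding in a pair of cylinders

Fix a matching measure and cylinders $v,w$ for which the $\alpha_{a,w}$ are nonzero. Write $\Delta=\Delta_v$ and $\Delta'=\Delta_w$.

### 4.1. The spaces of fibres

Let $a\in v$ and $b\in w$ be essential. For $L$ with $La=b$, write $s=s_a(L)$ and define $\sigma,r$ by
$$Lh_a=\sigma s\,u_b/\lambda_b+r\,h_b .$$
Then $|\det L|=|rs\lambda_a/\lambda_b|$. On $B_{a,b}=\{L:La=b\}\times\mathbf R\times\mathbf R/\mathbf Z$ define a free $\mathbf Z^2$-action by
$$h_a(L,c,\theta)=(L,c+r,\theta+\sqrt2),\qquad h_b(L,c,\theta)=(L,c-1,\theta).$$
Put
$$Z_a=\bigsqcup_bB_{a,b}/\langle h_b\rangle,\qquad Z_b=\bigsqcup_aB_{a,b}/\langle h_a\rangle .$$
Let $\nu$ be the quotient of $|\lambda_a|\,d\alpha\,dc\,d\theta$ on $Z_a$, and the quotient of $|s\lambda_a|\,d\alpha\,dc\,d\theta$ on $Z_b$. Put $\mu=\nu/|\lambda_a|$ on $Z_a$ and $\mu=\nu/|\lambda_b|$ on $Z_b$. Under $\mu$, the law of $s$ is $\alpha_{a,w}$ on $Z_a$ and $\beta_{v,b}$ on $Z_b$. The maps $h_a$ and $h_b$ induce aperiodic measure-preserving automorphisms of $Z_a$ and $Z_b$, respectively, which preserve $s$.

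For an inessential flag, take a copy of the system $(Z,\mu,h,s)$ of an essential flag in the same cylinder. Define $\nu$ from $\mu$ as above, and set $\sigma=0$. Let $Z=\bigsqcup_{a\in v}Z_a$ and $Z'=\bigsqcup_{b\in w}Z_b$.

Each point of $B_{a,b}$ gives a **bridge** from its image in $Z_a$ to its image in $Z_b$. Let $\mathcal P$ be the equivalence relation on $Z\sqcup Z'$ generated by the bridges and the maps $h_a,h_b$. By freeness, $B_{a,b}$ is identified with $\mathcal P\cap(Z_a\times Z_b)$.

A **labelled graph** on $Z\sqcup Z'$ is a standard Borel set of edges, with countable-to-one Borel endpoint maps $\mathtt o,\mathtt t$ and a Borel label $\rho$ in $\mathbf R^\times$, such that
$$d\nu_{\mathtt t}=|\rho|\,d\nu_{\mathtt o}. \tag{4.1}$$
Here $\nu_{\mathtt o},\nu_{\mathtt t}$ are the two lifts of $\nu$. Loops and multiple edges are allowed. The relation $\mathcal P$ is a labelled graph with multiplicative labels: $\rho=s$ on bridges, and $\rho=1$ within $Z$ and within $Z'$.

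Write $\langle\mathcal E\rangle$ for the groupoid obtained by freely adjoining a labelled graph $\mathcal E$ to $\mathcal P$. Labels extend multiplicatively, and (4.1) persists. If $\mathcal E=\mathcal E_0\sqcup\mathcal E_1$, we may compose the edges of $\mathcal E_1$ on either side with Borel families of arrows of $\langle\mathcal E_0\rangle$. This is **sliding**. It changes the free generators but not the labelled groupoid.

Orient the edges of $v$. A labelled graph is **$v$-regular** if it is a disjoint union of sets of $e$-edges, one for each edge $e:a\to a_1$ of $v$, satisfying two conditions:

- every $e$-edge goes from $Z_a$ to $Z_{a_1}$ and has label $d_e$;
- each point of $Z_a$ is the origin of $|n_e|$ of them, and each point of $Z_{a_1}$ is the terminus of $|n_{\bar e}|$ of them.

Define $w$-regular graphs on $Z'$ in the same way.

### 4.2. One groupoid with two regular generating graphs

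**Proposition 4.1.** *There is a labelled groupoid $\mathcal W\supseteq\mathcal P$ on $Z\sqcup Z'$ such that $\mathcal W|_Z$ is obtained from $\mathcal P|_Z$ by freely adjoining a $v$-regular graph, and $\mathcal W|_{Z'}$ is obtained from $\mathcal P|_{Z'}$ by freely adjoining a $w$-regular graph.*

*Proof.* Call an arrow $\gamma$ between points of $Z$ **admissible** if
$$\rho(\gamma)\in\Delta\qquad\text{and}\qquad \rho(\gamma)\,s(\mathtt t\gamma)\in s(\mathtt o\gamma)\Delta' .$$
Products and inverses of admissible arrows are admissible.

*Step 1: definition of $\mathcal W$.* Let $\Xi_a$ be the space of ergodic components of $h_a$ on $(Z_a,\mu)$. Let $e:a\to a_1$ be an edge of $v$. By (M1), the law of $s$ on $\Xi_a$ and the law of $d_es$ on $\Xi_{a_1}$ agree on $\Delta'$-invariant sets. Join them by Lemma 2.2. Lift this to a joining $\kappa_e$ of $\Xi_a$ and $\Xi_{a_1}$, by sampling the two components independently from their conditional laws given their values of $s$.

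Put $Y_e=(\Xi_a\times\Xi_{a_1},\kappa_e)\times[0,1]$. The ergodic components are atomless, by aperiodicity. Rokhlin's theorem [Ro] says that an extension with atomless conditional measures is isomorphic to the product with $[0,1]$. It gives measure-preserving isomorphisms
$$Y_e\cong Z_a\times\{0,\dots,|n_e|-1\},\qquad Y_e\cong Z_{a_1}\times\{0,\dots,|n_{\bar e}|-1\}$$
over $\Xi_a$ and $\Xi_{a_1}$. The right sides carry $\mu$ times the uniform probability.

Use the projections as endpoint maps, with label $d_e$. Then $\nu_{\mathtt o}$ and $\nu_{\mathtt t}$ are $|n_e\lambda_a|$ and $|n_{\bar e}\lambda_{a_1}|$ times the measure of $Y_e$, so (4.1) holds. We have obtained a $v$-regular graph of admissible edges. Split it as $\mathcal G_0\sqcup\mathcal G_1$, according to whether the last coordinate of $Y_e$ is at most $1/2$.

Using (M2), construct $\mathcal H_0\sqcup\mathcal H_1$ on $Z'$ in the same way. Its edges satisfy
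$$\rho(\gamma)\in\Delta',\qquad s(\mathtt t\gamma)\in\rho(\gamma)\,s(\mathtt o\gamma)\Delta. \tag{4.2}$$
Set $\mathcal W=\langle\mathcal G_0\sqcup\mathcal H_0\rangle$. By symmetry, it suffices to prove the assertion about $\mathcal W|_Z$.

*Step 2: invariant sets.* The graph $\mathcal G_0$ uses half of the edge ends of each type above each ergodic component. So every edge path in $v$ lifts to $\langle\mathcal G_0\rangle$ from almost every starting point. In particular:

$(*)$ For all $a,a_1\in v$ and $d\in\Delta$, almost every point of $Z_{a_1}$ is the terminus of an arrow of $\langle\mathcal G_0\rangle$ with origin in $Z_a$ and label $d$.

Let $U\subseteq Z_a$ be invariant under the arrows of $\langle\mathcal G_0\rangle|_{Z_a}$ with label $1$. We claim that $U=Z_a\cap s^{-1}(E)$ for a $\Delta'$-invariant set $E$.

Take an edge $e:a\to a_1$, reversing its orientation if necessary. Let $U_1$ be the $h_{a_1}$-saturation of the set of termini of $e$-edges of $\mathcal G_0$ starting in $U$. An $e$-edge of $\mathcal G_0$ starts in $U$ if and only if it ends in $U_1$. Both sets are unions of ergodic components, so $1_U(\xi)=1_{U_1}(\xi_1)$ for $\kappa_e$-a.e. $(\xi,\xi_1)$. By conditional independence, each indicator is a function of the corresponding value of $s$. Lemma 2.2 proves the claim.

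Let $\mathcal R$ be the equivalence relation induced on $Z$ by $\langle\mathcal G_0\rangle$. If $U$ is $\mathcal R$-invariant, apply the claim to one $U\cap Z_a$. By $(*)$, for every $d\in\Delta$ and almost every $z\in Z$, we have $z\in U$ if and only if $ds(z)\in E$. Hence every $\mathcal R$-invariant set has the form $s^{-1}(E)$ with $E$ invariant under $\Delta\Delta'$.

*Step 3: matching with a prescribed label.* Let $d\in\Delta$, and let $\psi:A\to A_1$ be a Borel bijection from a subset of $Z_a$ to a subset of $Z_{a_1}$. Suppose that $\psi$ multiplies $\nu$ by $|d|$ and that $d\,s(\psi z)\in s(z)\Delta'$. We claim that some Borel family of arrows of $\langle\mathcal G_0\rangle$ with label $d$ matches $A$ bijectively with $A_1$.

By Lusin–Novikov, the arrows with label $d$ form countably many partial bijections. Match greedily along them. This leaves sets $A^*,A_1^*$ joined by no such arrow. Comparing the matching with $\psi$ gives
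$$\nu\big(A_1^*\cap s^{-1}(d^{-1}E)\big)=|d|\,\nu\big(A^*\cap s^{-1}(E)\big) \tag{4.3}$$
for every $\Delta'$-invariant $E$. By Step 2, the saturation of $A^*$ in $Z_a$ under arrows with label $1$ is $Z_a\cap s^{-1}(E)$ for such an $E$. By $(*)$, almost every point of $Z_{a_1}\cap s^{-1}(d^{-1}E)$ is then reached from $A^*$ by an arrow with label $d$. So the left side of (4.3) vanishes, and $A^*$ is null. Taking $E=\mathbf R^\times$ shows that $A_1^*$ is null.

*Step 4: moving $\mathcal H_0$ to $Z$.* Let $Z''\subseteq Z'$ be the part belonging to inessential flags. The relation $\mathcal P|_{Z''}$ is freely generated by the edges $z\to h_bz$. Add them to $\mathcal H_0$.

In this enlarged graph, choose for each $z\in Z''$, in a Borel way, the first edge of a shortest path to $Z'\setminus Z''$. The chosen edges form a forest, each of whose trees has exactly one point outside $Z''$. Slide the ends of all other edges along this forest out of $Z''$, and then along bridges into $Z$. Call the resulting graph $\mathcal E$.

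Then $\mathcal W|_Z$ is obtained from $\mathcal P|_Z$ by freely adjoining $\mathcal G_0\sqcup\mathcal E$. The edges of $\mathcal E$ are admissible by (4.2), since moving an arrow along bridges multiplies its label by $s(\mathtt o)/s(\mathtt t)$.

The origins of $\mathcal E$ meet almost every $\mathcal R$-class. To see this, let $E$ be $\Delta\Delta'$-invariant with $s^{-1}(E)$ nonnull in $Z$. By (M1) and (M2), it is nonnull in every $Z_b$. Take an edge $\epsilon$ of $w$ with an essential end. If its other end is essential too, no $\epsilon$-edge lies in the forest. Otherwise, almost every $h_b$-orbit at that other end carries two $\epsilon$-edges of $\mathcal H_0$, and these two edges and the path between them cannot all lie in the forest. In both cases a nonnull set of edges survives above $s^{-1}(E)$.

*Step 5: sliding the origins.* We check that Lemma 2.1 applies to $\mathcal R$ and the origin maps of $\mathcal G_1$ and $\mathcal E$. By (M0) there are two cases.

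Suppose that $v,w$ are not unimodular. Let $F\nu$ be a $\sigma$-finite $\mathcal R$-invariant measure. Then $F(\mathtt o\gamma)=|\rho(\gamma)|F(\mathtt t\gamma)$ on $\langle\mathcal G_0\rangle|_Z$, so $F$ descends to each $\Xi_a$. Since $\kappa_e$ is a joining, the law of $F$ on $\Xi_a$ equals the law of $|d_e|F$ on $\Xi_{a_1}$. Using the spanning tree, all the laws of $F$ coincide, and this common finite measure is invariant under $|\Delta|\ne\{1\}$. It is therefore concentrated at $0$. Thus condition (b) holds.

Suppose that $v,w$ are unimodular. Then $\mathcal W$ preserves the measure equal to $\nu$ on $Z$ and to $|s|^{-1}\nu$ on $Z'$, which is finite by (M3). Compute masses with this measure, above $s^{-1}(E)$ for a $\Delta\Delta'$-invariant $E$. In Step 4, the added edges and the removed forest both have the mass of $Z''$, and sliding preserves mass. So $\mathcal E$ has mass
$$\tfrac12\chi_w\int_E|s|^{-1}d\beta_{v,b}=\tfrac12\chi_v\,\alpha_{a,w}(E),$$
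by (M3). This is the mass of $\mathcal G_1$, so condition (a) holds.

Let $\Theta:\mathcal G_1\to\mathcal E$ be the resulting bijection. Slide along $\langle\mathcal G_0\rangle$ so that $\mathtt o(\Theta y)=\mathtt o(y)$ for all $y$. The edges remain admissible.

*Step 6: sliding the termini.* Partition $\mathcal G_1$ into countably many Borel sets $Y$ with the following properties. Each $Y$ consists of $e$-edges for a single $e$. The maps $\mathtt o$, $\mathtt t$ and $\mathtt t\circ\Theta$ are injective on $Y$. The edges of $\Theta Y$ have a constant label $d_0\in\Delta$ and end in a single $Z_a$.

The bijection $\mathtt t(\Theta y)\mapsto\mathtt t(y)$ satisfies the hypotheses of Step 3 with $d=d_e/d_0$. Slide the termini of $\Theta Y$ along the arrows given there. The new edges have label $d_e$ and match $\mathtt o(Y)$ bijectively with $\mathtt t(Y)$. Declare them to be $e$-edges.

The new graph has the same labels and degrees as $\mathcal G_1$, so its union with $\mathcal G_0$ is $v$-regular. ∎

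Steps 2 and 3 play the role of the hyperfinite subgraph with the same Krieger flow in [GPTTW]. The flats allow us to build these rails directly.

## 5. Lifting and gluing couplings

### 5.1. Couplings of flats and cylinders

For representative flats $p,q$, let $\mathcal F_{p,q}$ be the space of affine maps $A:V_p\to V_q$ with linear part $L\in\mathcal L$. Give it the measure $d\alpha(L)\,dA(0)$, where $P_q$ has covolume $1$. Let $P_p\times P_q$ act by
$$(g,g')A=A(\,\cdot+g)-g' .$$
The fundamental domains of $P_q$ and $P_p$ have finite measures, given by $\alpha$ and $\beta$ respectively. Inducing to $G\times H$ defines $\mathcal F_{p,q}$ for all flats of the two trees. Each of its points determines a bijection from the cylinders through $p$ to those through $q$.

Put $\mathcal F_p=\bigsqcup_q\mathcal F_{p,q}$. For $v\ni p$, let $\mathcal F_p(v,w)$ be the part of $\mathcal F_p$ that sends $v$ to $w$.

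**Proposition 5.1.** *For cylinders $v,w$ of the two trees there is a measure-preserving $(C_v\times C_w)$-space $\Sigma_{v,w}$, with a measure-preserving map $\pi_p:\Sigma_{v,w}\to\mathcal F_p(v,w)$ for each flat $p\in v$, such that:*

*(i) $\pi_{gp}((g,g')\omega)=(g,g')\pi_p(\omega)$;*

*(ii) for almost every $\omega$, the relation $\pi_p(\omega)\in\mathcal F_{p,q}$ is a bijection between the flats of $v$ and the flats of $w$.*

*Proof.* If the $\alpha_{a,w}$ vanish, take the empty space. Otherwise use $\mathcal W$ from Proposition 4.1.

For flags $a\in v$ and $b\in w$, let $\Sigma^{a,b}$ consist of the tuples $(\gamma,k,k',\phi)$ in which:

- $\gamma$ is an arrow of $\mathcal W$ from $Z_a$ to $Z_b$;
- $k,k'$ lie in the profinite integers $\widehat{\mathbf Z}$;
- $\phi:\mathbf R\to\mathbf R$ is affine with slope $\rho(\gamma)$.

With Haar probability on $\widehat{\mathbf Z}$, give it the measure
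$$\frac{d\nu_{\mathtt o}(\gamma)\,dk\,dk'\,d\phi(0)}{|\lambda_a\lambda_b|}=\frac{d\nu_{\mathtt t}(\gamma)\,dk\,dk'\,d\phi^{-1}(0)}{|\lambda_a\lambda_b|}. \tag{5.1}$$
The two expressions agree by (4.1).

In the $v$-regular graph, number the $e$-edges at each origin by $0,\dots,|n_e|-1$, and at each terminus by $0,\dots,|n_{\bar e}|-1$. Put $z=\mathtt o\gamma$, and let $\eta$ be the arrow $z\to h_az$ of $\mathcal P$. Leaving $k'$ fixed, define
$$\begin{aligned}
u_a(\gamma,k,\phi)&=(\gamma,\ k+1,\ \phi(\,\cdot+\lambda_a)),\\
h_a(\gamma,k,\phi)&=(\gamma\eta^{-1},\ k,\ \phi(\,\cdot+\sigma(z))),\\
t_e(\gamma,\ i+n_ek_1,\ \phi)&=(\gamma y^{-1},\ j+n_{\bar e}k_1,\ \phi(\,\cdot/d_e)).
\end{aligned}$$
In the last line $e:a\to a_1$, the edge $y$ is the $i$-th $e$-edge leaving $z$, and $j$ is its number at its terminus. Thus $t_e$ is a bijection $\Sigma^{a,b}\to\Sigma^{a_1,b}$.

The maps $u_a,h_a$ commute and preserve (5.1). The map $t_e$ multiplies the measure by $|d_e|\,|n_e/n_{\bar e}|\,|\lambda_a/\lambda_{a_1}|=1$. Since $n_{\bar e}\lambda_{a_1}/d_e=n_e\lambda_a$, we have $t_eu_a^{n_e}=u_{a_1}^{n_{\bar e}}t_e$.

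Define maps for $w$ by the same formulas applied to $(\gamma^{-1},k',\phi^{-1})$, using the $w$-regular graph and $\sigma=0$. They preserve the second expression in (5.1). The maps for $v$ precompose $\gamma$ and $\phi$ with data depending only on $(\mathtt o\gamma,k)$. Those for $w$ postcompose them with data depending only on $(\mathtt t\gamma,k')$. So the two families commute.

Identify the spaces $\Sigma^{a,b}$ using the maps $t_e$ along the two spanning trees. The standard presentations of $C_v,C_w$ give commuting actions on the resulting space $\Sigma_{v,w}$. Write $\gamma_{a,b}(\omega)$ for the arrow coordinate of $\omega$ in the chart $\Sigma^{a,b}$. Let $p_a,q_b$ be the vertices of the lifted spanning trees, and let $x_a\in S_v$ be the corresponding base vertices.

Fix flags $a_0,b_0$ and a point $\omega$, and put $\gamma=\gamma_{a_0,b_0}(\omega)$. The groupoid $\mathcal W|_Z$ is free on the regular graph and the edges $z\to h_az$. Hence the arrows from $Z$ to $\mathtt t\gamma$ form a tree. The map
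$$g^{-1}x_a\longmapsto\gamma_1=\gamma_{a,b_0}(g\omega)$$
from $S_v$ to this tree is locally bijective, because $k,k+1,\dots,k+|n_e|-1$ represent every residue modulo $n_e$. It is therefore an isomorphism. It identifies the flats $g^{-1}p_a$ of $v$ with the cosets $\gamma_1\mathcal P$ whose origins belong to essential flags.

Likewise, the flats $g'^{-1}q_b$ of $w$ correspond to the cosets $\mathcal P\gamma_2$, where $\gamma_2=\gamma_{a_0,b}(g'\omega)$. Moreover,
$$\gamma_{a,b}((g,g')\omega)=\gamma_2\gamma^{-1}\gamma_1 .$$
Match $g^{-1}p_a$ with $g'^{-1}q_b$ when this arrow lies in $\mathcal P$, that is, when $\gamma_1\mathcal P=\gamma\gamma_2^{-1}\mathcal P$. Every $\mathcal P$-class belonging to an essential flag meets both $Z$ and $Z'$. So this is an equivariant bijection of flats.

On the set where $p_a$ is matched with $q_b$, the arrow $\gamma_{a,b}(\omega)$ is a bridge $(L,c,\theta)$. Define
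$$\pi_{p_a}(\omega)=L+\phi(0)\,u_b/\lambda_b+c\,h_b\ \in\mathcal F_{p_a,q_b}.$$
The generators $u_a,h_a,u_b,h_b$ change the translation part by $Lu_a$, $Lh_a$, $-u_b$, $-h_b$ respectively. So this map is equivariant. It pushes (5.1) to $d\alpha\,dc\,d\phi(0)/|\lambda_b|$, which is the measure of $\mathcal F_{p_a,q_b}$ on $\{La=b\}$. Extending it by (i) proves the proposition. ∎

### 5.2. Gluing along the tree

**Proposition 5.2.** *If $G,H$ admit a matching measure, they are measure equivalent.*

*Proof.* Choose $\Sigma_{v,w}$ for orbit representatives and induce to $G\times H$. Put $\Sigma_v=\bigsqcup_w\Sigma_{v,w}$. For each incidence $p\in v$ we obtain a measure-preserving map $\pi_{v,p}:\Sigma_v\to\mathcal F_p$, and this family is $(G\times H)$-equivariant. Since the target is $\sigma$-finite, each map disintegrates into probability measures.

Let $\Omega$ be the space of families $(\omega_x)_{x\in V(T_c)}$ with $\omega_v\in\Sigma_v$, $\omega_p\in\mathcal F_p$ and $\pi_{v,p}(\omega_v)=\omega_p$. Define a measure on it by starting with the measure at a root and proceeding outward. Pass from $v$ to $p$ by applying $\pi_{v,p}$. Pass from $p$ to each new $v$ by sampling independently from the conditional probability of $\pi_{v,p}$.

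Moving the root across an edge does not change this measure, because $\pi_{v,p}$ preserves measure. It is therefore independent of the root, and hence $(G\times H)$-invariant. Each coordinate map preserves measure.

The coordinate map to $\mathcal F_p$ is $H$-equivariant. So $H$ has a fundamental domain of finite measure on $\Omega$.

By Proposition 5.1(ii) and the definition of $\mathcal L$, each $\omega$ determines a locally bijective graph map $\Phi_\omega:T_c\to T_c'$. This is an isomorphism. Fix a flat $q$ of $T'_c$. The map
$$\omega\longmapsto\omega_{\Phi_\omega^{-1}(q)}\in\bigsqcup_p\mathcal F_{p,q}$$
is $G$-equivariant and preserves measure. Since $\beta$ is finite, its target has a $G$-fundamental domain of finite measure. Thus $\Omega$ is a coupling. ∎

## 6. Proofs of the classification theorems

Theorem 1.4 follows from Propositions 3.2, 3.5 and 5.2.

### 6.1. No unimodular cylinders

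*Proof of Theorem 1.5.* Suppose that $G,H$ are measure equivalent. By Proposition 3.2, each $C_w$ is measure equivalent to some $C_v$. So $H$ has no unimodular cylinder, by (F3). Take $\alpha_0,\beta_0$ to be the images of $\alpha,\beta$ in $\mathcal T$. The required equations are (M1) and (M2) with $E=\mathbf R^\times$.

Conversely, choose $d_v>1$ in each $|\Delta_v|$ and $d_w>1$ in each $|\Delta_w|$. On the multiplicative group $\mathbf R_{>0}$, let $\vartheta_w$ be normalized Haar measure on $[1,d_w]$. Let $\vartheta_v$ be the probability measure proportional to $t^{-2}$ times Haar measure on $[1,d_v]$. Let $\vartheta$ be the convolution of all the $\vartheta_v$ and $\vartheta_w$.

Every dilate of $\vartheta$ projects to Haar probability on each $\mathbf R_{>0}/\langle d_w\rangle$. Multiplication by the character $t^2$ respects convolution. So every dilate of $t^2\vartheta$ projects to a multiple of Haar measure on each $\mathbf R_{>0}/\langle d_v\rangle$.

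For each $\tau$ in the common support, choose $L_\tau$ inducing $\tau$, scaled so that
$$\alpha_0(\tau)\,|\det L_\tau|\int t^2\,d\vartheta=\beta_0(\tau).$$
Let $\alpha$ be the sum over $\tau$ of $\alpha_0(\tau)$ times the law of $\pm tL_\tau$, where $t$ has law $\vartheta$ and the sign is fair.

For symmetric $\Delta_w$-invariant $E$, the number $\alpha_{a,w}(dE)$ equals $\sum_{\tau a\in w}\alpha_0(\tau)$ times the Haar measure of $|E|/\langle d_w\rangle$. This proves (M1). The same computation with $t^2\vartheta$ and $\beta_0$ proves (M2). Conditions (M0) and (M3) are vacuous. ∎

*Proof of Theorem 1.1.* Every bijection between two triples of lines is induced by a linear map. Take $\alpha_0=\beta_0=1$. The two sums in Theorem 1.5 are twice the numbers of flags in $w$ and in $v$. ∎

### 6.2. Unimodular cylinders

Assume the hypotheses of Theorem 1.6. A pattern of at least three lines in a plane has a finite group of projective symmetries, so it admits an invariant conformal structure. Fix one for each linear equivalence class of patterns. Every linear map between the patterns is then conformal.

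For an essential flag $a$ at $p$, let $A_a$ be the covolume of $P_p$ for the metric in this conformal class with $|u_a|=|\lambda_a|$. Let $A_v$ be the sum of the $A_a$ over essential $a\in v$. Rescaling the $\lambda_a$ in $v$ scales $A_v$ quadratically and $\chi_v$ linearly. Normalize them so that $A_v=\chi_v$, in both groups. If $La=b$, then
$$|\det L|=s_a(L)^2A_a/A_b. \tag{6.1}$$

We now define a weighted form of the refinement used for common covers of graphs [Le]. Start with all cylinders of $G$ and $H$ in one colour. Given a colouring, call a linear isomorphism between the planes of two flats **good** if it matches their lines, preserves the colours of the corresponding cylinders, and has all stretches $\pm1$. Give two essential flags the same colour if a good map takes one to the other. Refine the colour of each cylinder $v$ by recording, for every flag colour $c$, the proportion
$$\frac1{A_v}\sum_{a\in v\text{ of colour }c}A_a .$$
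The resulting partitions stabilize after finitely many rounds.

*Proof of Theorem 1.6.* Let $\alpha$ be a matching measure. By (M1) and (M2), we may write $\alpha_{v,w}$ and $\beta_{v,w}$ for $\alpha_{a,w}$ and $\beta_{v,b}$. Summing (6.1) over $a\in v$ and $b\in w$ gives
$$A_w\,d\beta_{v,w}=s^2A_v\,d\alpha_{v,w}.$$
Comparison with (M3) shows that $|s|=1$ almost everywhere. So almost every $L$ is good in the first round.

Suppose this holds in some round. Summing (6.1) over flags of one colour $c$ gives
$$\beta_{v,w}(\mathbf R^\times)\sum_{b\in w\text{ of colour }c}A_b=\alpha_{v,w}(\mathbf R^\times)\sum_{a\in v\text{ of colour }c}A_a .$$
Thus $v,w$ have the same proportions whenever $\alpha_{v,w}\ne0$, and almost every $L$ is good in the next round. Hence a final colour is shared.

Conversely, suppose that a final colour is shared. Cylinders of the same final colour contain the same flag colours. By connectedness, all final colours therefore occur in both groups.

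For each flat $p$ of $G$, let $\alpha$ be the probability measure on good maps $V_p\to V_q$, with $q$ in $H$, whose weights are proportional to $\sum_{b\text{ at }q}A_b$. For a flag or cylinder colour $c$, let $A_H(c)$ be the sum of $A$ over the objects of $H$ of that colour.

Let $a$ have colour $c$. The number of good maps taking $a$ to $b$ is the same for all $b$ of colour $c$. By (6.1), so is the ratio of $A_b$ to the sum of $A$ over the flags at its flat. Hence, for such $b$,
$$\alpha(La=b)=\frac{A_b}{A_H(c)},\qquad \beta(La=b)=\frac{A_a}{A_H(c)} .$$
Suppose that $v,w$ have the same colour $k$. Since the proportions agree, the measures $\alpha_{a,w}$ and $\beta_{v,b}$ have total masses $A_w/A_H(k)$ and $A_v/A_H(k)$, and both are uniform on $\{\pm1\}$. If $v,w$ have different colours, both vanish. As $A_v=\chi_v$ and $A_w=\chi_w$, conditions (M0)–(M3) hold. ∎

### 6.3. The one-vertex families

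*Proof of Theorem 1.2.* Each of these groups has one flat and one cylinder, which is a tree and so is unimodular. Normalize the lengths so that $|x_i|=1$ for all $i$.

By the first paragraph of the proof of Theorem 1.6, a measure equivalence gives a linear map whose three stretches have the same absolute value. After rescaling, it carries $\{\pm x_i\}$ onto $\{\pm x_i'\}$. Such a map exists exactly when the two projective triples agree up to permutation.

Conversely, let $L$ be such a map. The measure $\delta_{tL}+\delta_{-tL}$ satisfies (M0)–(M2) for every $t>0$. It satisfies (M3) for $t=\chi_v/(\chi_w|\det L|)$. ∎

*Proof of the second assertion of Example 1.7.* Take all $\lambda_a=1$. By (M0), almost every $L$ preserves the line of $x$ and permutes the other two. Both permutations are realized by lattice automorphisms. So $L$ is $t$ times a lattice automorphism for some $t>0$, with stretches $\pm t$ and $|\det L|=t^2$.

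Each unimodular cylinder has one flag and $\chi=1$, so (M3) forces $t=1$. For the nonunimodular cylinders $v,w$, condition (M1) with $E=\pm\Delta_w$ gives $|\Delta_v|\subseteq|\Delta_w|$. Condition (M2) gives the reverse inclusion. Thus the ratios agree up to inversion. Conversely, if they do, then $\delta_{\mathrm{id}}+\delta_{-\mathrm{id}}$ is a matching measure. ∎

## References

[Ad] S. Adams, *Indecomposability of equivalence relations generated by word hyperbolic groups*, Topology 33 (1994).

[BB] N. Brady and M. Bridson, *There is only one gap in the isoperimetric spectrum*, Geom. Funct. Anal. 10 (2000).

[Ca] C. Cashen, *Quasi-isometries between tubular groups*, Groups Geom. Dyn. 4 (2010).

[CKZ] M. Casals-Ruiz, I. Kazachkov and A. Zakharov, *On commensurability of right-angled Artin groups I: RAAGs defined by trees of diameter 4*, arXiv:1611.01741.

[DJK] R. Dougherty, S. Jackson and A. Kechris, *The structure of hyperfinite Borel equivalence relations*, Trans. Amer. Math. Soc. 341 (1994).

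[Ga] D. Gaboriau, *Invariants $\ell^2$ de relations d'équivalence et de groupes*, Publ. Math. IHÉS 95 (2002).

[Ge] S. Gersten, *The automorphism group of a free group is not a CAT(0) group*, Proc. Amer. Math. Soc. 121 (1994).

[GL] V. Guirardel and G. Levitt, *Trees of cylinders and canonical splittings*, Geom. Topol. 15 (2011).

[GPTTW] D. Gaboriau, A. Poulin, A. Tserunyan, R. Tucker-Drob and K. Wróbel, *The measure equivalence classification of Baumslag–Solitar groups*, arXiv:2610.34323.

[HH] C. Horbez and J. Huang, *Measure equivalence classification of transvection-free right-angled Artin groups*, J. Éc. polytech. Math. 9 (2022).

[Ho] E. Hopf, *Theory of measure and invariant integrals*, Trans. Amer. Math. Soc. 34 (1932).

[Ki] Y. Kida, *Invariants of orbit equivalence relations and Baumslag–Solitar groups*, Tohoku Math. J. 66 (2014).

[Le] F. T. Leighton, *Finite common coverings of graphs*, J. Combin. Theory Ser. B 33 (1982).

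[MS] N. Monod and Y. Shalom, *Orbit equivalence rigidity and bounded cohomology*, Ann. of Math. 164 (2006).

[Po] A. Poulin, *Elasticity of free type III actions of free groups*, J. Topol. Anal. 18 (2026).

[Ro] V. A. Rokhlin, *On the fundamental ideas of measure theory*, Mat. Sbornik 25 (1949).

[Ta] A. Tao, *Commensurability and quasi-isometry classification for one vertex one loop tubular groups*, arXiv:2609.05705.

[Th] H. Thorisson, *Transforming random elements and shifting random fields*, Ann. Probab. 24 (1996).

[Wi] D. Wise, *A non-Hopfian automatic group*, J. Algebra 180 (1996).
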